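# Self-Calibrating Optical Detection of Spin-Polarized Carrier Injection into Light-Emitting Devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spin-resolved currents injected into a light-emitting device can be read from the low-frequency noise of its electroluminescence. From the linearized Langevin equations we derive an exact inversion formula. Its inputs are the cross-correlations of color- and helicity-resolved photocurrents, their mean values, and their slopes with the drive. It requires no carrier lifetime, spin relaxation time, g-factor or detector efficiency, and it holds at arbitrary polarization and magnetic field. Thermal photons lengthen the measurement but set no threshold temperature. The method requires the spectral shape to depend on the carrier populations. We prove that band filling provides this dependence, and that static data do not determine the injected polarization without it.

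## I. Introduction

The circular polarization of electroluminescence has been the standard probe of electrical spin injection since the first spin light-emitting devices (LEDs) [1,2]. It remains central to devices whose helicity is switched electrically [3].

The difficulty is that the light reports the state of the carriers when they recombine, whereas one wants the polarization $P_j$ of the current that brought them in. De Oliveira and Sun [4] computed the optical polarization $\mathcal P$ from a quantum Langevin model with Zeeman splitting, pumping, non-radiative recombination and thermal photons. Their result depends on all these ingredients. For a broad-band detector it collapses above a threshold temperature, about 235 K in their example.

Present experiments correct for spin relaxation through the relation [5,6]

$$
\mathcal P=\frac{P_j}{1+\tau/\tau_s}. \tag{1}
$$

The carrier and spin lifetimes $\tau$ and $\tau_s$ come from time-resolved optical measurements [7] or from a Hanle curve [8]. Equation (1) presupposes linear kinetics, and the Zeeman polarization and the dichroism of the contact must be removed separately. Pulsed injection [9] can reveal the initial polarization, but only with a time resolution better than $\tau_s$.

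In this paper we solve the inverse problem without these calibrations. We keep the correlations between optical modes that are mediated by the carriers, which were dropped in Ref. [4]. We also allow arbitrary nonlinear recombination and spin relaxation.

The noise theory that we start from is well established, including the anticorrelation between photon noise and carrier noise [10–13]. Noise has also been used for related purposes. Laser polarization fluctuations can give a spin relaxation rate [14], and electrical shot noise can measure a spin accumulation [15,16]. Two-photon statistics of a spin LED were recently found to depend on the magnetization of the injector [17]. Fluctuation-response relations reconstruct a linear Langevin model from the spectra and responses of its state variables [18]. Here, in contrast, the state variables are unobserved, and the direction of the perturbation is itself the unknown. Our approach borrows two ideas: absolute calibration by correlations [19], and the removal of an unobserved variable by a second, independently noisy measurement [20]. To our knowledge the inversion derived below is new.

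In its simplest form the result uses two banks, $A$ and $B$, of four slow detectors each (two colors and two helicities). Let $K$ be the $4\times4$ cross-spectral matrix between the banks, and let $G_A$ contain the slopes of the $A$ signals with the drive. Then

$$
P_j=\frac{\sum_b s_bJ_bx_b}{\sum_b J_bx_b},\qquad x=K^{-1}G_A . \tag{2}
$$

Here $J_b$ is the background-subtracted count rate of detector $b$ of bank $B$, and $s_b=\pm1$ is the electron spin of the transition it observes. Equation (2) applies to weakly occupied optical modes. Its exact form is Eq. (17).

Section II states the model and Sec. III derives the photocurrent correlations. Section IV proves the inversion formula. Section V treats intrinsic polarization, thermal photons and statistical errors. Section VI establishes when the method applies and what else it measures, and Sec. VII concludes.

## II. Model

We consider a uniform active layer in the Faraday geometry, fed by a spin aligner. As in Ref. [4], the carriers are in quasi-equilibrium within each sub-band, and each optical mode $l$ couples to one interband transition. For heavy holes, $\sigma^+$ emission removes a spin-down electron and $\sigma^-$ emission a spin-up electron. For light holes the assignment is reversed.

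The electron numbers $N_\mu$, with $\mu=\uparrow,\downarrow$ and $s_\mu=\pm1$, obey

$$
\frac{dN_\mu}{dt}=I_\mu-\sum_{l\in\mu}E_l-R^{nr}_\mu-s_\mu\Phi,
\qquad I_\mu=\sum_{\mathbf k}\Lambda^\mu_{\mathbf k}\,(1-n^\mu_{\mathbf k}). \tag{3}
$$

Here $I_\mu$ is the Pauli-blocked injection rate, $E_l$ is the net emission rate into mode $l$, $R^{nr}_\mu$ is the non-radiative loss, and $\Phi$ is the net spin-flip rate. We leave their dependence on populations, field and temperature unspecified. The quantity sought is the polarization at the entrance of the active layer,

$$
P_j=\frac{I_\uparrow-I_\downarrow}{I},\qquad I=I_\uparrow+I_\downarrow . \tag{4}
$$

Let $y$ collect the deviations of the $d$ variables that control the optical rates or are changed by emission. In the *basic model* the layer is neutral and hole spins equilibrate quickly, so that $y=(\delta N_\uparrow,\delta N_\downarrow)$. We also allow further components, such as the hole number or the carrier energy. Emission of one photon into mode $l$ changes $y$ by $-\nu_l$, and we call $\nu_l$ the recoil vector.

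We make three further assumptions.

1. The device is macroscopic and below the lasing threshold. Its fluctuations are Gaussian and can be linearized about a stable operating point.
2. At fixed populations, different optical modes have independent noise. The noise of injection, non-radiative decay and spin flips is independent of the optical noise, and is otherwise arbitrary.
3. The drive acts on the light only through the carriers.

A relative change $\theta$ of the drive adds a source $p\,\theta$ to the equations for $y$. With the pumping model of Ref. [4], all $\Lambda^\mu_{\mathbf k}$ scale together at fixed injector polarization. The electron components of $p$ are then

$$
p_\mu=I_\mu . \tag{5}
$$

For a general injector, $p_\mu=\partial I_\mu/\partial\theta$ at fixed populations, and the method returns this differential injection.

The detectors see disjoint sets of modes or disjoint frequency windows. The analysis frequency $\Omega$ is small compared with the optical bandwidths and lies in the flat part of the detector response. It may be arbitrarily low.

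## III. Langevin equations for photons and carriers

At fixed populations, the amplitude of mode $l$ satisfies [4,13]

$$
\frac{dA_l}{dt}=-\Big(\frac{\gamma_l}{2}+i\omega_l\Big)A_l+\sqrt{\kappa_l}\,a_l^{\rm in}+F_{\sigma l},
\qquad \gamma_l=\kappa_l+R_{abs,l}-R_{sp,l}>0 . \tag{6}
$$

Here $\kappa_l$ is the escape rate, and $R_{sp,l}$ and $R_{abs,l}$ are the emission and absorption rates. The dipole noise has $\langle F^\dagger_{\sigma l}(t)F_{\sigma l}(t')\rangle=R_{sp,l}\,\delta(t-t')$, with $R_{abs,l}$ for the opposite order. The input field is thermal, with occupation $\bar n_0$.

The input-output relation $a^{\rm out}_l=\sqrt{\kappa_l}A_l-a_l^{\rm in}$ [21] gives

$$
a_l^{\rm out}=r_la_l^{\rm in}+t_lF_{\sigma l},\qquad
t_l=\frac{\sqrt{\kappa_l}}{\gamma_l/2-i(\omega-\omega_l)},\qquad r_l=\sqrt{\kappa_l}\,t_l-1 .
$$

Therefore $|r_l|^2=1-|t_l|^2(R_{abs,l}-R_{sp,l})$, and the output occupation is

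$$
n_l(\omega)=\bar n_0+m_l(\omega),\qquad
m_l=|t_l|^2\big[R_{sp,l}(1+\bar n_0)-R_{abs,l}\bar n_0\big]. \tag{7}
$$

No low-injection expansion has been made. If detector $i$ has overall efficiency $\eta_{il}(\omega)$, its count rate above the zero-bias level is

$$
J_i=\sum_l\int\frac{d\omega}{2\pi}\,\eta_{il}\,m_l . \tag{8}
$$

Let $\xi_i$ be the noise of this detector at fixed populations. We need its correlation with the emission noise that acts on the carriers. We use symmetrized two-sided spectra, so that the shot noise of a rate $J$ equals $J$.

At frequencies well below $\gamma_l$, the photon number balance of the mode reads $E_l=a_l^{{\rm out}\dagger}a_l^{\rm out}-a_l^{{\rm in}\dagger}a_l^{\rm in}$. For phase-insensitive Gaussian fields $c$ and $c'$, Wick's theorem gives the low-frequency cross-spectrum of their fluxes as $\int(d\omega/2\pi)\langle c^\dagger c'\rangle_\omega\langle c\,c'^\dagger\rangle_\omega$.

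The detected field is $\sqrt{\eta_{il}}\,a_l^{\rm out}$ plus an independent field. Moreover, $\langle a^{{\rm out}\dagger}a^{\rm in}\rangle_\omega=r^*\bar n_0$ and $\langle a^{\rm out}a^{{\rm in}\dagger}\rangle_\omega=r(\bar n_0+1)$. The cross-spectrum of $\xi_i$ and $\delta E_l$ is thus

$$
Q_{il}=\int\frac{d\omega}{2\pi}\,\eta_{il}\Big[n_l(n_l+1)-|r_l|^2\bar n_0(\bar n_0+1)\Big]. \tag{9}
$$

We set $Q_i=\sum_lQ_{il}$ and define the recoil matrix $U$, whose $i$th row is $\sum_lQ_{il}\nu_l^T$.

We now let the populations fluctuate. Linearization gives

$$
(M-i\Omega)\,y=p\,\theta+F,\qquad \delta J=Wy+\xi . \tag{10}
$$

The matrix $M$ describes relaxation and $W_{ik}=\partial J_i/\partial y_k$. The force $F$ is the sum of $-\sum_l\nu_l\,\delta E_l$ and the non-optical noises. By assumption 2 and Eq. (9), the spectra are

$$
\langle FF^\dagger\rangle=D\ge0,\qquad \langle\xi F^\dagger\rangle=-U,\qquad
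\langle\xi_i\xi_k^*\rangle=S_i\delta_{ik}. \tag{11}
$$

Other variables, such as those of the bias circuit, can be eliminated. This makes $M$, $D$ and $p$ depend on $\Omega$, which affects none of the algebra below. A factor common to both $p_\mu$ cancels in $P_j$.

Put $L=W(M-i\Omega)^{-1}$, and label by $A$ and $B$ the rows belonging to each bank. The measured response $G=\partial J/\partial\theta$ and cross-spectrum $K=\langle\delta J_A\,\delta J_B^\dagger\rangle$ are

$$
G=Lp,\qquad K=L_ADL_B^\dagger-L_AU_B^T-U_AL_B^\dagger . \tag{12}
$$

The first term of $K$ comes from population fluctuations seen by both banks. The other two arise because a photon counted in one bank removes a carrier and so changes the signal in the other. The levels $S_i$, which include shot noise, photon bunching and dark counts, do not appear.

## IV. Measurement of spin injection by correlation of emitted light

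Neither $L$ nor $D$ is known, and we must eliminate both from Eq. (12). We call a bank *resolving* if its matrices satisfy

$$
Wy=Uw\ \text{ for some } w\quad\Longrightarrow\quad y=0 . \tag{13}
$$

Since $M-i\Omega$ is invertible, the same condition holds with $L$ in place of $W$. For single-transition detectors in the basic model with $Q_i=J_i$, it says that every change of the populations alters the shape of the spin-up or the spin-down spectrum.

Assume that both banks are resolving and that the rows of $U_A$ and of $U_B$ span the same space $\mathcal V$. Write

$$
p=v+Dz,\qquad v\in\mathcal V,\quad z\perp\mathcal V . \tag{14}
$$

If $p\in\mathcal V$, we take $z=0$. For any other $p$ the decomposition exists when $D>0$, because $\mathcal V$ and $D\mathcal V^\perp$ then have complementary dimensions and intersect trivially.

Consider the linear system $Kx=G_A$, which contains only measured quantities.

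*A solution exists.* The map $x\mapsto(L_B^\dagger x,\,U_B^Tx)$ is onto $\mathbb C^d\oplus\mathcal V$. Otherwise there would be a nonzero pair $(y,w)$, with $w\in\mathcal V$, such that $L_By+U_Bw=0$. Condition (13) would give $y=0$. Then $U_Bw=0$ would give $w\perp\mathcal V$, so that $w=0$, a contradiction. We can therefore choose $x$ with $L_B^\dagger x=z$ and $U_B^Tx=-v$. As $U_Az=0$, Eq. (12) yields $Kx=L_A(Dz+v)=G_A$.

*Every solution gives the same $v$.* Let $x$ be any solution, and put $z'=L_B^\dagger x$ and $v'=-U_B^Tx\in\mathcal V$. By Eq. (12),

$$
L_A\,(v'+Dz'-p)=U_Az' .
$$

Condition (13) for bank $A$ forces $p=v'+Dz'$. It follows that $U_Az'=0$, that is, $z'\perp\mathcal V$. Comparison with Eq. (14) gives $v-v'=D(z'-z)$. Multiplying by $(z'-z)^\dagger$, which annihilates $\mathcal V$, we find $(z'-z)^\dagger D(z'-z)=0$. Since $D\ge0$, this implies $Dz'=Dz$ and $v'=v$.

Finally, $G_B^\dagger x=p^\dagger z'=z^\dagger Dz'=z^\dagger Dz$. We have proved that every solution of $Kx=G_A$ satisfies

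$$
-U_B^Tx=v,\qquad G_B^\dagger x=z^\dagger Dz . \tag{15}
$$

In the basic model $\mathcal V=\mathbb C^2$, so $p\in\mathcal V$ automatically. The same is true when the hole number is a third variable. In that case $\nu_\uparrow=(1,0,1)$ and $\nu_\downarrow=(0,1,1)$, and charge conservation gives $p=I_\uparrow\nu_\uparrow+I_\downarrow\nu_\downarrow$. This leads to our main result.

> **Inversion formula.** Suppose that both banks are resolving, that they have the same recoil space $\mathcal V$, and that $p\in\mathcal V$. Then $Kx=G_A$ is solvable, and every solution satisfies
> $$
> p=-U_B^Tx,\qquad G_B^\dagger x=0 . \tag{16}
> $$
> If Eq. (5) holds and each detector of bank $B$ observes electrons of a single spin, then
> $$
> I_\mu=-\sum_{b\in\mu}Q_bx_b,\qquad
> P_j=\frac{\sum_bs_bQ_bx_b}{\sum_bQ_bx_b}. \tag{17}
> $$

Each bank needs at least $d+\dim\mathcal V$ detectors. Only the electron-number columns of $U_B$ must be known, so the selection rules of bank $A$ are not needed. A known mixture of transitions in bank $B$ is covered by Eq. (16). The relation $G_B^\dagger x=0$ is a test of the model with no free parameter.

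The mechanism is as follows. For $D>0$ we have $L_B^\dagger x=0$, so the combination $x^\dagger\delta J_B$ is insensitive to the populations and consists only of photon and detector noise. It is correlated with bank $A$ solely through the recoil of the counted photons, whose spin content is known. Solving $Kx=G_A$ selects the combination whose recoil imitates the drive.

For the basic model with four detectors per bank, Eq. (12) factorizes into square matrices:

$$
K=(L_A\ \ U_A)\begin{pmatrix}D&-1\\-1&0\end{pmatrix}(L_B\ \ U_B)^\dagger . \tag{18}
$$

The middle factor has unit determinant. Hence $\det K\neq0$ exactly when both banks are resolving, so within this model the hypothesis can be checked on the data. Inverting Eq. (18) gives

$$
(L_B\ \ U_B)^\dagger K^{-1}(L_A\ \ U_A)=\begin{pmatrix}0&-1\\-1&-D\end{pmatrix}. \tag{19}
$$

Equation (15) also describes the case $p\notin\mathcal V$. For example, suppose that the hole spin is slow and resolved, and work to first order in the polarization. The spin sector contains the electron and hole spin imbalances, with recoil along $(1,1)$ and pumping $(IP_j,0)$. Let their independent noises be $D_e$ and $D_h$, in addition to a common noise along $(1,1)$. Equation (14) then gives the apparent polarization $P_jD_h/(D_e+D_h)$. The error vanishes for fast hole spin flips. Otherwise it is signaled by $G_B^\dagger x>0$.

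## V. Intrinsic polarization and thermal photons

Zeeman splitting, Landau quantization and the temperature dependence of the g-factors enter $M$, $W$, $D$ and the mean intensities. None of them needs to be modeled in Eq. (17). In particular, an unpolarized current gives $P_j=0$ however large the intrinsic polarization of the light may be.

Helicity-dependent losses also cancel. Rescaling a signal of bank $A$ multiplies one row of $K$ and one entry of $G_A$ by the same factor, so $x$ is unchanged. Rescaling a signal of bank $B$ multiplies $Q_b$ and divides $x_b$ by the same factor. The circular dichroism of the contact therefore drops out, together with all collection and detection efficiencies.

It remains to relate $Q_b$ to the measured $J_b$. For energy-conserving transitions in quasi-equilibrium, $R_{abs,l}/R_{sp,l}=\exp[(\hbar\omega_l-\zeta_l)/k_BT]$, where $\zeta_l$ is the quasi-Fermi-level splitting [22]. Equation (7) then gives

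$$
m_l=|t_l|^2R_{abs,l}\,\bar n_0\,(e^{\zeta_l/k_BT}-1),\qquad
(1-|r_l|^2)\,\bar n_0(1+\bar n_0)=m_l\Big[\frac1{e^{\zeta_l/k_BT}-1}-\bar n_0\Big].
$$

The bracket in Eq. (9) equals $m_l(1+\bar n_0+n_l)+(1-|r_l|^2)\bar n_0(1+\bar n_0)$. Hence

$$
Q_b=J_b(1+\varepsilon_b),\qquad
\varepsilon_b=\Big\langle n_l+\frac1{e^{\zeta_l/k_BT}-1}\Big\rangle_b , \tag{20}
$$

where the average is weighted by the integrand of Eq. (8).

For $\zeta_l=1.4$ eV at 300 K, the second term of $\varepsilon_b$ is below $10^{-23}$. The first is the occupation of the emitted modes, which is small when stimulated emission is weak. Neglecting $\varepsilon_b$ gives Eq. (2), and changes $I_\mu$ by at most $\sum_{b\in\mu}\varepsilon_b|J_bx_b|$. A value common to all detectors cancels in $P_j$.

Modes that do not interact with the carriers have $m_l=0$ and $|r_l|=1$. They contribute nothing to $J$, $Q$, $G$ or $K$, however many thermal photons they carry. The thermal background that depolarizes the total light in Ref. [4] therefore does not bias Eq. (17), for any detector bandwidth.

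The background does affect the statistical error, which we now compute for the basic model. We treat the mean signals as known and define

$$
c=\frac1I\,(1-P_j,\,-1-P_j)^T,\qquad u^\dagger=c^TU_B^TK^{-1}.
$$

To first order, an error $\delta K$ changes the real estimate of $P_j$ by

$$
\delta P_j=\mathrm{Re}\,u^\dagger\,\delta K\,x . \tag{21}
$$

By Eq. (19), $u^\dagger L_A=-c^T$, $u^\dagger U_A=-c^TD$ and $L_B^\dagger x=0$. The relevant signals are thus

$$
Y=u^\dagger\delta J_A=-c^TF+u^\dagger\xi_A,\qquad X=x^\dagger\delta J_B=x^\dagger\xi_B .
$$

Equation (11) gives their spectra as $\sum_a|u_a|^2S_a-c^TDc$ and $\sum_b|x_b|^2S_b$. Their cross-spectrum is $u^\dagger Kx=-c^Tp=0$, so these Gaussian signals are independent.

A record of duration $t_m$, in a band $\Delta f$ where the spectra are flat, contains $\Delta f\,t_m$ independent complex Fourier components. Averaging $\mathrm{Re}\,YX^*$ over them gives, for long records,

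$$
\mathrm{Var}\,P_j=\frac{\big(\sum_a|u_a|^2S_a-c^TDc\big)\sum_b|x_b|^2S_b}{2\,\Delta f\,t_m}. \tag{22}
$$

Background photons only increase the $S_i$. Whenever $\det K\ne0$, the variance tends to zero as $1/t_m$, so there is no threshold temperature.

## VI. Carrier pumping and spin relaxation

### A. Band filling

We now verify condition (13) for the basic model in the optically thin limit, $Q_i=J_i$. For free carriers, $J_i$ is a weighted sum of products $f_\mu f_h$ of electron and hole Fermi functions.

Let $\chi_\mu=\sum f_\mu(1-f_\mu)$ and $\chi_h=\sum f_h(1-f_h)$, summed over all states of the respective species. The quasi-Fermi levels shift by $k_BT\,\delta N_\mu/\chi_\mu$ and $k_BT(\delta N_\uparrow+\delta N_\downarrow)/\chi_h$. For a detector observing spin $\mu$,

$$
\frac{\delta J_i}{J_i}=\alpha_i\frac{\delta N_\mu}{\chi_\mu}+\beta_i\frac{\delta N_\uparrow+\delta N_\downarrow}{\chi_h}, \tag{23}
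$$

where $\alpha_i$ and $\beta_i$ are the emission-weighted averages of $1-f_\mu$ and $1-f_h$.

For each spin, choose two windows such that the second collects states of higher electron energy, and no lower hole energy, than the first. The differences between the windows satisfy $\Delta\alpha_\mu>0$ and $\Delta\beta_\mu\ge0$. The equation $Wy=Uw$ requires $\delta J_i/J_i$ to be equal in the two windows of each spin. This is a homogeneous $2\times2$ system for $y$, with determinant

$$
\frac{\Delta\alpha_\uparrow\Delta\alpha_\downarrow}{\chi_\uparrow\chi_\downarrow}
+\frac{\Delta\alpha_\uparrow\Delta\beta_\downarrow}{\chi_\uparrow\chi_h}
+\frac{\Delta\alpha_\downarrow\Delta\beta_\uparrow}{\chi_\downarrow\chi_h}>0 . \tag{24}
$$

Hence $y=0$, and the bank is resolving at every $T>0$, for any polarization and any Zeeman splitting. In a quantizing field the windows may select different Landau levels.

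### B. Limits of identification

The mean spectrum cannot replace the correlations. Suppose $\Phi\ne0$. Multiply the spin-flip rates by $1+\lambda$, and transfer $\lambda\Phi$ from $I_\downarrow$ to $I_\uparrow$. The stationary solution of Eq. (3) is unchanged, and so is the entire polarized spectrum, while $P_j$ shifts by $2\lambda\Phi/I$.

Nor can condition (13) be dropped. Take the basic model at $\Omega=0$ with $D>0$, and suppose that $Wy_0=Uw$ for all detectors, with $y_0\neq0$. Put $q=My_0$, so that $Lq=Uw$. For small $\lambda$, define $Z=1+\lambda qw^T$ and a second model by

$$
M'=Z^{-1}M,\qquad ZD'Z^T=D+2\lambda qq^T,\qquad p'=Z^{-1}p, \tag{25}
$$

with the same $W$, $U$ and $S_i$. This model is stable and has $D'>0$.

Since $L'=LZ$, the response $G$ is unchanged. The term $LDL^T$ gains $2\lambda(Lq)(Lq)^T$, and the two recoil terms in Eq. (12) together lose the same amount. All zero-frequency correlations are therefore unchanged too. However,

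$$
p'=p-\lambda\,\frac{w^Tp}{1+\lambda w^Tq}\,q
$$

has a different polarization, unless $w^Tp=0$ or $q$ is parallel to $p$.

In the non-degenerate limit $\alpha_i=\beta_i=1$. Every $y_0$ then qualifies, and it can be chosen to avoid both exceptions. Within the class of models (10), no analysis of static responses and zero-frequency noise can determine $P_j$ in that limit.

### C. Relaxation rates and averaging time

If the selection rules of bank $A$ are also known, Eq. (19) gives the noise matrix of the basic model,

$$
D=-U_B^TK^{-1}U_A . \tag{26}
$$

Suppose that injection, recombination and single spin flips are Poissonian at fixed populations, and that reabsorption is negligible. Let $R_\mu$ be the total recombination rate and $\Phi_\mu$ the rate of flips out of spin $\mu$. Then $D_{\mu\mu}=I_\mu+R_\mu+\Phi_\uparrow+\Phi_\downarrow$ and $D_{\uparrow\downarrow}=-\Phi_\uparrow-\Phi_\downarrow$. Together with stationarity, these relations give

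$$
R_\mu=D_{\mu\mu}+D_{\uparrow\downarrow}-I_\mu,\qquad
\Phi_\mu=\tfrac12\big(I_\mu-R_\mu-D_{\uparrow\downarrow}\big). \tag{27}
$$

The same record thus yields all six rates in absolute units.

To illustrate the cost, consider a strongly p-doped well, for which the hole term in Eq. (23) is negligible, at zero field and $P_j=0$. Let the banks look in different directions through the same two windows, with $S_i=J_i=J$ for all detectors. Write $\chi=\chi_\mu$, let $\tau_*$ be the decay time of $N_\uparrow-N_\downarrow$, and let $D_s=D_{\uparrow\uparrow}+D_{\downarrow\downarrow}-2D_{\uparrow\downarrow}$.

The vector $x$ is even and $u$ is odd under spin reversal. At low frequency, Eq. (19) fixes their spin-up components through

$$
x_1+x_2=-\frac I{2J},\qquad \alpha_1x_1+\alpha_2x_2=0,
$$

$$
u_1+u_2=-\frac{D_s}{2JI},\qquad \alpha_1u_1+\alpha_2u_2=-\frac{\chi}{\tau_*JI}.
$$

With $\rho=2\chi/(\tau_*D_s)$, dropping the negative term in Eq. (22) gives

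$$
\mathrm{Var}\,P_j\le\frac{D_s^2}{8J^2\,\Delta f\,t_m}\;
\frac{\big[(\alpha_1-\rho)^2+(\alpha_2-\rho)^2\big](\alpha_1^2+\alpha_2^2)}{(\alpha_2-\alpha_1)^4}. \tag{28}
$$

Take the illustrative values $\alpha_1=\rho=0.5$, $\alpha_2=0.9$, $D_s=10I$ and $J=10^{-3}I$. The standard error is then below $0.01$ for $\Delta f\,t_m=10^{12}$, which is about three hours in a 100 MHz band. The fourth power in the denominator shows that appreciable band filling is needed in practice.

## VII. Concluding remarks

We have shown that the correlations between the optical modes of a spin LED determine its injected spin currents. Equation (17) replaces the parameter-dependent relation between $\mathcal P$ and $P_j$ of Ref. [4], and the lifetime correction (1), by a formula in measured photocurrents. Besides these, it uses only the selection rules and the mode-occupation correction (20). It is exact within linearized Langevin theory, with no expansion in polarization, magnetic field or pumping strength, and it does not require resolving the carrier or spin dynamics in time. Intrinsic polarization, contact dichroism and thermal background do not bias it.

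The result is theoretical and has not been tested on a device. It assumes a uniform layer in quasi-equilibrium, with enough spectral windows to resolve its slow variables. Inhomogeneity or a finite intraband scattering time would add terms to $K$. Their first-order effect on $P_j$ follows from Eq. (21), but we have not bounded them for any particular structure. The null relation $G_B^\dagger x=0$, and the agreement between different choices of windows, provide experimental checks of these assumptions.
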